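\documentclass[preprint,12pt]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Cb}{\overline{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Ot}{\widetilde{O}}
\newcommand{\id}[1]{\langle #1\rangle}

\begin{document}
\begin{frontmatter}
\title{Computing multivariate residues\\ in matrix multiplication time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Degenerate multivariate residues are commonly evaluated with Gr\"obner bases, at a cost which depends on all the zeros of the denominator ideal. We give a Las Vegas algorithm whose cost depends only on the multiplicity $\mu$ of the chosen pole, the number $n$ of variables and the number $L$ of operations needed to evaluate the form. In characteristic zero it uses $n^{O(1)}\,\Ot(\mu^\omega+L\mu)$ field operations, where $\omega$ is the exponent of matrix multiplication. To our knowledge this is the first bound which is subcubic in $\mu$ for arbitrary $n$. The algorithm produces an exact quadrature rule, after which each further numerator costs only $\Ot(nL\mu)$ operations. The exponent of $\mu$ in this last bound cannot be lowered without an exponential gain in counting satisfying assignments.
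\end{abstract}
\end{frontmatter}

\section{Introduction}\label{sec:intro}

Generalized-unitarity cuts \cite{KL}, Grassmannian formulas for amplitudes \cite{ACCK} and integrals over the scattering equations \cite{SZ} are all residues of forms
\begin{equation}\label{eq:form}
\frac{h(z)\,\mathrm{d}z_1\wedge\cdots\wedge\mathrm{d}z_n}{f_1(z)\cdots f_n(z)}\,.
\end{equation}
The same objects are a basic tool of elimination theory \cite{CD}. At a simple zero of $f=(f_1,\ldots,f_n)$ the residue is $h$ divided by the Jacobian determinant. At a zero of multiplicity $\mu>1$ a real computation is required.

Larsen and Rietkerk \cite{LR} implemented two algorithms for this case. One reduces to univariate denominators by the transformation formula. The other uses dual bases of the global quotient ring and a partition of unity. Both rest on Gr\"obner bases of the whole denominator ideal, which is assumed to be zero-dimensional, and no complexity bound is given for either. Later algorithms based on local cohomology \cite{OT,TN} also use Gr\"obner bases. The Kronecker solver \cite{GLS} avoids them, and Durvye \cite{Durvye} extended it to local algebras, but its cost depends on global degrees. The closest earlier work is that of Mourrain \cite{Mourrain}, refined in ref.~\cite{MM}. It constructs the local dual space one order at a time and derives the residue from it. Its bound for the dual space is cubic in $\mu$, and we know of no better published bound in terms of $\mu$ for general $n$.

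In this paper we lower the exponent to that of matrix multiplication, and we make the part of the cost which depends on the size of the input quasi-linear in $\mu$. We work over a field $K$ of characteristic zero, for example a field of rational functions in kinematic invariants, and place the pole at the origin. Functions are given by straight-line programs, which may divide by any function that does not vanish at the origin. We count arithmetic operations and zero tests in $K$, and $\Ot$ hides powers of $\log(n\mu)$. We fix $2<\omega\le3$ such that $d\times d$ matrices can be multiplied in $O(d^\omega)$ operations. One may take $\omega=2.372$ \cite{ADVXXZ}, or any $\omega>9/4$ according to the recent preprint \cite{OAI}. We assume $n\ge2$, which can be arranged by adding the denominator $z_2$.

\begin{theorem}\label{thm:main}
Let $f_1,\ldots,f_n$ be given by a program of length $L$ and have an isolated zero of multiplicity $\mu$ at the origin. There is a Las Vegas algorithm which, without knowing $\mu$, computes a monic polynomial $Q\in K[x][U]$ of degree $\mu$ in $U$, a point $Z\in A^n$ with nilpotent entries in
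\[
A=K[x,U]/\id{x^{4n+1},Q}\,,
\]
and a linear form $\rho:A\to K$, such that the residue of \eqref{eq:form} at the origin is $\rho\big(h(Z)\big)$ for every $h\in K[[z]]$. Its expected cost is
\begin{equation}\label{eq:cost}
\Ot\big(n^{4\omega+1}\mu^\omega+n^5L\mu\big)\,.
\end{equation}
Thereafter, the residue for a numerator given by a program of length $L_h\geq 1$ costs $\Ot(nL_h\mu)$ operations.
\end{theorem}

No hypothesis is made on the zeros of $f$ away from the origin.

Several ingredients are known. The alternation of Newton lifting and intersection comes from the Kronecker solver \cite{GLS,Durvye}. Perturbing the denominators is a standard way to evaluate residues \cite{GH,EY}, and we use the trace formula of Scheja and Storch \cite{SS} for it. Our bound on the Jacobian is of the kind used for the Brian\c{c}on--Skoda theorem \cite{LT}. The description of a normalization by the eigenvalues of $x\,\mathrm{d}/\mathrm{d}x$ is that of Deligne's canonical lattice \cite{Deligne}, and differential equations were used to compute Puiseux series in ref.~\cite{CC}. What we add is a chain of only $O(n\log\mu)$ curve germs leading from a line to the given pole, together with a way to pass from the normalization of one curve to that of the next at a precision which does not grow with $\mu$.

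The plan is the following. Section~\ref{sec:theory} expresses the residue as a trace on a curve. Section~\ref{sec:algorithm} constructs the chain of curves and proves theorem~\ref{thm:main}. Section~\ref{sec:example} works through an example, section~\ref{sec:applications} gives applications, and section~\ref{sec:performance} discusses how far the bounds can be improved. We conclude in section~\ref{sec:conclusions}. \ref{app:generic} proves that a random chain has the required properties.

\section{General theory}\label{sec:theory}

Let $R=K[[z_1,\ldots,z_n]]$, with maximal ideal $\m$. A \emph{system} is a tuple $u=(u_1,\ldots,u_n)$ of elements of $\m$ whose colength $\ell=\dim_KR/\id{u}$ is finite. Then $\m^\ell\subseteq\id{u}$. We write $\nabla u$ for the Jacobian matrix and $J$ for its determinant. For $K=\mathbb{C}$ and convergent series,
\[
\Res_u(h)=\frac{1}{(2\pi i)^n}\oint_{|u_i|=\epsilon_i}\frac{h\,\mathrm{d}z_1\wedge\cdots\wedge\mathrm{d}z_n}{u_1\cdots u_n}\,,
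\]
with the orientation given by the $\arg u_i$. In general $\Res_u$ is the algebraic residue symbol \cite{Kunz}. Local duality states that $h\in\id{u}$ if and only if $\Res_u(gh)=0$ for all $g\in R$.

To a system we attach the curve and the function
\[
C=R/\id{u_2,\ldots,u_n}\,,\qquad x=u_1\,.
\]
The ring $C$ is free of rank $\ell$ over $K[[x]]$. We denote its trace by $\Tr$. We use two classical theorems \cite{GH,SS,Kunz}.

\begin{theorem}[Transformation formula]\label{thm:transf}
If $u$ and $Tu$ are systems, where $T$ is a matrix over $R$, then $\Res_u(h)=\Res_{Tu}(h\det T)$.
\end{theorem}

\begin{theorem}[Trace formula]\label{thm:trace}
The series
\[
\tau(h)=\sum_{k\ge0}\Res_{(u_1^{k+1},u_2,\ldots,u_n)}(h)\,x^k
\]
defines a $K[[x]]$-linear form on $C$. Every such form is $h\mapsto\tau(gh)$ for a unique $g\in C$, and $\Tr(h)=\tau(Jh)$.
\end{theorem}

Put $E=C[1/x]$ and let $\Cb$ be the integral closure of $K[[x]]$ in $E$.

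\begin{lemma}\label{lem:conductor}
If $J$ is not a zero divisor in $C$, then $E$ is a product of fields, $\tau(h)=\Tr(h/J)$ and $J\Cb\subseteq C$.
\end{lemma}
\begin{proof}
$J$ is a unit of the finite $K((x))$-algebra $E$. By theorem~\ref{thm:trace} the trace pairing on $E$ is non-degenerate, which gives the first claim, and $\tau(h)=\Tr(h/J)$. For $g\in\Cb$ the form $h\mapsto\Tr(gh)=\tau(Jgh)$ maps $C$ into $K[[x]]$. Hence $Jg\in C$.
\end{proof}

In this situation Puiseux's theorem gives a finite extension $K'$ of $K$ with
\begin{equation}\label{eq:puiseux}
\Cb\otimes_KK'=\prod_\beta K'[[x^{1/e_\beta}]]\,,\qquad\sum_\beta e_\beta=\ell\,.
\end{equation}
We use this decomposition in proofs, but never compute it.

\subsection{Computation of residues via the normalization}

Throughout the paper we fix the integers
\[
a=4n\,,\qquad b=2a+2\,,\qquad c=4a+b\,.
\]
We call a system \emph{admissible} if $x^a\in JC$. Lemma~\ref{lem:conductor} then applies, and
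\begin{equation}\label{eq:adm}
w:=x^a/J\in C\,,\qquad x^a\Cb\subseteq C\subseteq\Cb\,.
\end{equation}
A \emph{chart} of an admissible system is a pair $(Q,Z)$, with $Q\in K[x][U]$ monic of degree $\ell$ and $Z\in K[x][U]^n$, for which there is an isomorphism of $K[[x]]$-algebras
\[
K[[x]][U]/\id{Q}\cong\Cb\qquad\text{such that}\qquad Z\equiv z\pmod{x^{2a+1}\Cb}\,.
\]
We identify the two rings. Our charts have degree less than $b$ in $x$. The entries of $Z$ are nilpotent modulo $x$, since $z_i^\ell\in xC$.

\begin{proposition}\label{prop:quad}
Let $(Q,Z)$ be a chart of $u$, and let $\tilde w\in\Cb$ be any solution of $J(Z)\tilde w\equiv x^a$ modulo $x^{2a+1}$. Then $\Res_u(h)$ is the coefficient of $x^a$ in $\Tr\big(\tilde w\,h(Z)\big)$, and this depends only on the class of $h(Z)$ in $\Cb/x^{a+1}\Cb$.
\end{proposition}
\begin{proof}
The element $w$ is a solution. For any solution, $J(\tilde w-w)\in x^{2a+1}\Cb$, and multiplying by $w$ gives $\tilde w\equiv w$ modulo $x^{a+1}$. By lemma~\ref{lem:conductor}, $\Res_u(h)$ is the coefficient of $x^a$ in $\Tr(wh)$. Finally, $\Tr(x^{a+1}\Cb)\subseteq x^{a+1}K[[x]]$.
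\end{proof}

Given a chart, $\tilde w$ is found from a linear system of size $O(n\ell)$, and the traces of the powers of $U$ follow from Newton's identities. The problem is therefore to find a chart.

\subsection{Fast arithmetic}\label{sec:tools}

We use the following standard bounds.
\begin{itemize}
\item In an algebra $K[x,U,\eta]/\id{x^N,Q,\eta^c}$ of dimension $d$, a product costs $\Ot(d)$. So does the inversion of a non-zero constant plus a nilpotent element, by Newton iteration \cite{GG}. A program of length $L$ is thus evaluated at a nilpotent point in $\Ot(Ld)$ operations.
\item A program of length $L$ for $u$ gives one of length $O(nL+n^5)$ for $\nabla u$, $J$ and the cofactors of the first row of $\nabla u$, by forward differentiation and division-free determinants \cite{Berkowitz}.
\item Linear systems, maximal independent sets of columns and generalized inverses of size $d$ cost $O(d^\omega)$ \cite{IMH}.
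\item A polynomial of degree $r$ is evaluated at a $d\times d$ matrix in $\Ot(d^\omega+r)$ operations, by means of the Frobenius form \cite{Giesbrecht,Storjohann}.
\end{itemize}
We also need Keller-Gehrig's doubling method \cite{KG} in several variables (cf.~ref.~\cite{NS}).

\begin{lemma}\label{lem:krylov}
Let $T_1,\ldots,T_n$ be commuting $d\times d$ matrices and $v\ne0$ a vector. In $\Ot(nd^\omega)$ operations one can compute a basis $(T^\alpha v)_{\alpha\in\mathcal B}$ of $K[T]v$. For any other commuting matrices $T'_i$ of size $O(d)$ and any vector $v'$, the vectors $(T'^\alpha v')_{\alpha\in\mathcal B}$ can be computed within the same bound.
\end{lemma}
\begin{proof}
Start with the list $(v)$. For $i=1,\ldots,n$ and $0\le s<\lceil\log_2d\rceil$, append the images of the current vectors under $T_i^{2^s}$ and keep a maximal independent sublist. By the Cayley--Hamilton theorem, the list spans $K[T_1,\ldots,T_i]v$ at the end of round $i$. Each step costs $O(d^\omega)$. For the last claim, repeat the steps with $T'$ and $v'$, keeping the same sublists.
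\end{proof}

In particular, suppose that the multiplication matrices of the $z_i$ in a finite quotient of $R$ are known. Taking $v=1$ gives a monomial basis, and taking $T'=T$ and $v'=g$ gives the multiplication matrix of any element $g$.

\section{Evaluation of residues by use of a chain of curves}\label{sec:algorithm}

We begin with a non-degenerate system, whose chart is easy to find, and replace one denominator at a time. Each replacement has two stages. From the chart of the old curve we compute a finite quotient of the new curve, and from that quotient we recover a chart.

\subsection{Constructing the chain of denominators}

For $j\ge1$ set
\begin{equation}\label{eq:chain}
u_j=\sum_{i=1}^n\lambda_{ji}f_i+\sum_{i=1}^n\lambda'_{ji}z_i^{k_j}\,,\qquad k_j=2^{\lfloor(j-1)/n\rfloor}\,,
\end{equation}
with constants $\lambda_{ji},\lambda'_{ji}$. Let $u^{(j)}=(u_j,\ldots,u_{j+n-1})$ and let $\ell_j$ be its colength. The exponent $k_j$ doubles every $n$ steps, and once it is large the second sum has no effect on the residue.

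\begin{lemma}\label{lem:stop}
Suppose that $k_j\ge2\ell_j$, and let $\Lambda=(\lambda_{j+r-1,i})_{r,i=1}^n$. Then $\ell_j=\mu$ and $\Res_f(h)=\det\Lambda\cdot\Res_{u^{(j)}}(h)$.
\end{lemma}
\begin{proof}
Write $u=u^{(j)}$ and $\ell=\ell_j$. Each $z_i^k$ with $k\ge2\ell$ lies in $\m^\ell\id{u}$. Hence $\Lambda f=(1+T)u$, where the entries of $T$ lie in $\m^\ell\subseteq\id{u}$. It follows that $\id{\Lambda f}=\id{u}$. An $\m$-primary ideal needs $n$ generators, so $\Lambda$ is invertible and $\id{f}=\id{u}$. Now apply theorem~\ref{thm:transf} twice, using $\det(1+T)\equiv1$ modulo $\id{u}$.
\end{proof}

The following proposition is proved in \ref{app:generic}.

\begin{proposition}\label{prop:generic}
Let $\nu\ge\mu$, and draw the constants in eq.~\eqref{eq:chain} independently and uniformly from
\[
S_\nu=\{1,2,\ldots,(a\nu+1)^{n+4}\}\,.
\]
With probability at least $63/64$ we have $\ell_1=1$ and, for all $j\le2n\nu$,
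\[
\text{\rm(i)}\ \ \ell_j\le\mu\,,\qquad
\text{\rm(ii)}\ \ u^{(j)}\text{ is admissible}\,,\qquad
\text{\rm(iii)}\ \ u_j^a\in\id{u^{(j+1)}}\,.
\]
\end{proposition}

\subsection{Computing a finite quotient of the next curve}\label{sec:exchange}

Let $u=(u_1,\ldots,u_n)$ be admissible with chart $(Q,Z)$, and let $u_{n+1}\in\m$. Our aim is to compute
\begin{equation}\label{eq:Vplus}
V^+=R/\id{u_2^c,u_3,\ldots,u_{n+1}}\,.
\end{equation}
To do so we thicken the curve in the direction of $u_2$. Put
\[
\W=\Cb[\eta]/\id{\eta^c}\,,\qquad y=(x,\;x^{2a+1}\eta,\;0,\ldots,0)\in\W^n\,.
\]
The ring $\W$ is free of finite rank over $K[[x]]$.

\begin{lemma}\label{lem:newton}
There is a unique $\zeta\in\W^n$ with $u(\zeta)=y$ and $\zeta\equiv z$ modulo $x^{a+1}$. It reduces to $z$ at $\eta=0$. It can be computed modulo $x^N$, for $N>a$, by $O(\log N)$ evaluations of $u$ and $\nabla u$ and as many linear systems in $(\W/x^{N+a}\W)^n$.
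\end{lemma}
\begin{proof}
Let $Y\equiv z$ modulo $x^{a+1}$. By eq.~\eqref{eq:adm}, $J(Y)$ is $J$ times a unit of $\W$, so it divides $x^a$. By Cramer's rule, $\nabla u(Y)\Delta=\varepsilon$ is solvable whenever $\varepsilon\in x^a\W^n$, and
\begin{equation}\label{eq:cramer}
\nabla u(Y)\Delta\in x^r\W^n\quad\Longrightarrow\quad\Delta\in x^{r-a}\W^n\qquad(r\ge a)\,.
\end{equation}
Suppose that $u(Y)\equiv y$ modulo $x^r$, with $r\ge2a+1$. The Newton correction, defined by $\nabla u(Y)\Delta=y-u(Y)$, lies in $x^{r-a}\W^n$. By Taylor's formula, $u(Y+\Delta)\equiv y$ modulo $x^{2r-2a}$. Thus $r-2a$ doubles at each step, and the iteration converges to a solution congruent to $Y$ modulo $x^{r-a}$. We may start at $Y=Z$ with $r=2a+1$.

If two solutions differ by $\Delta\in x^s\W^n$ with $s>a$, Taylor's formula and eq.~\eqref{eq:cramer} give $\Delta\in x^{2s-a}\W^n$. So $\Delta=0$. The same argument in $\Cb$ shows that $\zeta=z$ at $\eta=0$.

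In the computation we solve each Newton equation modulo $x^{N+a}$, as a linear system over $K$. For $r\le N+a$, any solution lies in $x^{r-a}\W^n$ by eq.~\eqref{eq:cramer}, and $r$ is replaced by $\min(2r-2a,N+a)$. When $r=N+a$ we have $Y\equiv\zeta$ modulo $x^N$.
\end{proof}

The point $\zeta$ defines a homomorphism $\psi:R\to\W$, $h\mapsto h(\zeta)$. We next show that truncating $\psi$ loses little information.

\begin{lemma}\label{lem:kernel}
Let $0\le k\le c$ and $N\ge N'+k(3a+1)$, with $N'\ge0$. If $\psi(h)\in x^N\W+\eta^k\W$, then $h\in\id{u_1^{N'},u_2^k,u_3,\ldots,u_n}$.
\end{lemma}
\begin{proof}
We use induction on $k$, the case $k=0$ being trivial. Setting $\eta=0$ shows that the image of $h$ in $C$ lies in $x^N\Cb\subseteq x^{N-a}C$. Hence
\[
h\equiv u_1^{N-a}h_0+u_2h_1\pmod{u_3,\ldots,u_n}
\]
for some $h_0,h_1\in R$. Applying $\psi$ gives $x^{2a+1}\eta\,\psi(h_1)\in x^{N-a}\W+\eta^k\W$. Comparing coefficients of the powers of $\eta$, we get $\psi(h_1)\in x^{N-3a-1}\W+\eta^{k-1}\W$. The induction hypothesis applies to $h_1$.
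\end{proof}

Take $N=ac+1+c(3a+1)$ and $W=\W/x^N\W$. The dimension of $W$ is $\ell cN=O(n^3\ell)$. Let $\mathfrak k$ be the kernel of $R\to W$, and let $B=K[\zeta]\cong R/\mathfrak k$ be the image. By lemma~\ref{lem:kernel},
\begin{equation}\label{eq:sandwich}
\id{u_2^c,u_3,\ldots,u_n}\subseteq\mathfrak k\subseteq\id{u_1^{ac+1},u_2^c,u_3,\ldots,u_n}\,.
\end{equation}
We proceed in three steps.
\begin{enumerate}
\item Compute $\zeta$ in $W^n$, and then a basis of $B$ by lemma~\ref{lem:krylov}.
\item Test whether $u_1^a\in u_2B+u_{n+1}B$. If not, report failure.
\item Return $B/u_{n+1}B$, with the multiplication matrices of the $z_i$.
\end{enumerate}
By eq.~\eqref{eq:sandwich}, and because $1+\m$ consists of units, the test succeeds if and only if $u_1^a\in\id{u_2,\ldots,u_{n+1}}$. In that case $u^+=(u_2,\ldots,u_{n+1})$ is a system, and $u_1^{ac}\in\id{u_2^c,u_3,\ldots,u_{n+1}}$. Eq.~\eqref{eq:sandwich} then gives $B/u_{n+1}B=V^+$. The colength of $u^+$ is $\dim_K V^+/c$.

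We also evaluate $u_2$, the Jacobian determinant of $u^+$ and the cofactors of the first row of $\nabla u^+$ at $\zeta$, and record their classes in $V^+$. All programs are run in $W$, where arithmetic is quasi-linear. This is why $L$ never multiplies $\mu^\omega$ in eq.~\eqref{eq:cost}.

\subsection{Computing the normalization}\label{sec:normalization}

We now rename $u^+$ as $u$, so that we are given $V=C/x^cC$. Since $c>a$, the system is admissible if and only if $x^a\in JV$. We test this and report failure if it does not hold. It remains to find a chart.

For $g\in R$, let $\D g$ be the Jacobian determinant of $(g,u_2,\ldots,u_n)$. This derivation kills $u_2,\ldots,u_n$, so it acts on $C$, and $\D x=J$. Therefore
\[
\theta=\frac{x}{J}\,\D
\]
is the extension of $x\,\mathrm{d}/\mathrm{d}x$ to $E$. In eq.~\eqref{eq:puiseux} it multiplies $x^{k/e_\beta}$ by $k/e_\beta$. In particular it preserves each $x^r\Cb$, and its eigenvalues measure the order of vanishing. The polynomial
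\begin{equation}\label{eq:P}
P(X)=\prod_{e=1}^{\ell}\ \prod_{k=ae}^{2ae-1}(eX-k)
\end{equation}
has degree at most $a\ell^2$. Its roots are the rational numbers in $[a,2a)$ with denominator at most $\ell$. Consequently, on the space
\[
G=x^a\Cb/x^{c-a}\Cb
\]
the operator $P(\theta)$ has image $G_2=x^{2a}\Cb/x^{c-a}\Cb$, and it is bijective on $G_2$.

The operator $\theta$ does not act on $V$, but $x\D$ does, because it preserves $x^cC$. Its matrix follows from the cofactors $\D z_i$. Indeed, $g\mapsto g+\epsilon\,x\D g$ is an algebra homomorphism $V\to V[\epsilon]/\id{\epsilon^2}$. We obtain its values on a monomial basis from lemma~\ref{lem:krylov}, with $T_i'$ the multiplication by $z_i+\epsilon\,x\D z_i$. Choose a linear map $\sigma:V\to V$ with $J\sigma(g)=g$ for all $g\in JV$, and put
\[
\hat\theta=\sigma\circ x\D\,.
\]

\begin{lemma}\label{lem:M}
The subspace $M=P(\hat\theta)(x^aV)+x^{c-2a}V$ of $V$ equals $x^{2a}\Cb/x^cC$.
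\end{lemma}
\begin{proof}
Let $g\in x^a\Cb$. Then $\theta g\in x^a\Cb\subseteq C$ and $x\D g=J\theta g$. If $g_1\in C$ represents the image under $\hat\theta$ of the class of $g$, then $J(g_1-\theta g)\in x^cC$. By eq.~\eqref{eq:adm},
\[
g_1-\theta g\in x^{c-a}C\subseteq x^{c-a}\Cb\subseteq x^a\Cb\,.
\]
Thus $\hat\theta$ preserves the subspace $x^a\Cb/x^cC$ of $V$, and the projection of this subspace onto $G$ intertwines $\hat\theta$ with $\theta$.

Since $x^{2a}\Cb\subseteq x^aC\subseteq x^a\Cb$, the image of $x^aV$ in $G$ contains $G_2$. So $P(\hat\theta)(x^aV)$ projects onto exactly $G_2$. In other words,
\[
P(\hat\theta)(x^aV)+x^{c-a}\Cb/x^cC=x^{2a}\Cb/x^cC\,.
\]
Finally, $x^{c-a}\Cb\subseteq x^{c-2a}C\subseteq x^{2a}\Cb$, because $c\ge4a$.
\end{proof}

As $c=4a+b$, we now have exact descriptions of two quotients,
\[
M/x^bM=x^{2a}\Cb/x^{2a+b}\Cb\,,\qquad
x^{2a}M/x^{2a+b}M=x^{4a}\Cb/x^{4a+b}\Cb\,.
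\]
Multiplication by $x^{2a}$ is an isomorphism from the first to the second. We identify the first with $\Cb/x^b\Cb$, so that $1$ and $z_i$ are represented by $x^{2a}$ and $x^{2a}z_i$. The chart is then found as follows.
\begin{enumerate}
\item Draw $g\in M$ with coordinates in $S_\nu$ with respect to any basis. It is the class of $x^{2a}U$ for some $U\in\Cb$.
\item Compose multiplication by $g$ with the inverse of the above isomorphism. This gives the matrix of $U$ on $\Cb/x^b\Cb$.
\item By repeated squaring of this matrix, compute the $x^rU^s$ for $r<b$ and $s\le\ell$. If those with $s<\ell$ are not a basis, report failure.
\item Expand $U^\ell$ and the $z_i$ in this basis. This gives a monic $Q$ and polynomials $Z_i$ with $Q(x,U)\equiv0$ and $Z_i(x,U)\equiv z_i$ modulo $x^b\Cb$.
\end{enumerate}

\begin{lemma}\label{lem:chart}
Step 3 fails with probability at most $\ell^2/|S_\nu|$. If it does not fail, $(Q,Z)$ is a chart.
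\end{lemma}
\begin{proof}
Step 3 succeeds if and only if $1,U,\ldots,U^{\ell-1}$ is a basis of $\Cb/x\Cb$. The determinant of these vectors is a polynomial of degree at most $\ell^2$ in the coordinates of $g$. It is not zero: over $K'$, the element with components $\gamma_\beta+x^{1/e_\beta}$, for distinct constants $\gamma_\beta$, generates the algebra \eqref{eq:puiseux} modulo $x$. The Schwartz--Zippel lemma gives the probability.

On success, $\Cb=K[[x]][U]$ by Nakayama's lemma, and the characteristic polynomial $Q_0$ of $U$ is congruent to $Q$ modulo $x^b$. By Euler's formula, the dual of $\Cb$ under the trace pairing is $Q_0'(U)^{-1}\Cb$. Consider a factor of $\Cb$, which is a complete discrete valuation ring, and let $x$ have order $e$ in it. In characteristic zero the different has order $e-1$ \cite[ch.~III]{Serre}. So $Q_0'(U)$ and $Q'(U)$ have order $e-1$, while $Q(U)$ has order at least $be>2(e-1)$. Hensel's lemma gives a root $U^*\in\Cb$ of $Q$ with $U^*\equiv U$ modulo $x^{b-1}$.

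The element $U^*$ also generates $\Cb$. It therefore defines a surjection $K[[x]][U]/\id{Q}\to\Cb$ of free modules of rank $\ell$, which is an isomorphism. Under it $Z\equiv z$ modulo $x^{b-1}=x^{2a+1}$.
\end{proof}

\subsection{Evaluation of residues}

The algorithm performs the following trial for $\nu=1,2,4,\ldots$, with fresh random choices, until a trial succeeds.
\begin{enumerate}
\item Draw the constants of eq.~\eqref{eq:chain} from $S_\nu$, as they are needed.
\item If $\nabla u^{(1)}$ is singular at the origin, report failure. Otherwise $\ell_1=1$, and $u^{(1)}$ is admissible with $C=K[[x]]$. Take $Q=U$ and find $Z$ by ordinary Newton iteration. Set $j=1$.
\item While $k_j<2\ell_j$, apply section~\ref{sec:exchange} to $u^{(j)}$ and $u_{j+n}$. Report failure if $\ell_{j+1}>\nu$. Otherwise compute a chart of $u^{(j+1)}$ by section~\ref{sec:normalization}, and increase $j$ by one.
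\item Return $Q$, $Z$ and the form $\rho$ which sends $g\in A=\Cb/x^{a+1}\Cb$ to $\det\Lambda$ times the coefficient of $x^a$ in $\Tr(\tilde wg)$.
\end{enumerate}

\begin{proof}[Proof of theorem~\ref{thm:main}]
Every hypothesis used in sections~\ref{sec:exchange} and~\ref{sec:normalization} is tested during the trial. All charts are therefore correct, whatever the random choices. By lemma~\ref{lem:stop} and proposition~\ref{prop:quad}, so is any output.

We next bound the cost of a trial. Since $\ell_j\le\nu$, the loop ends with $j\le n\log_2(2\nu)+1\le2n\nu$, and all exponents used are at most $4\nu$. The functions needed in one pass have a program of length $\Ot(nL+n^5)$. It is run $O(\log n)$ times in algebras of dimension $O(n^3\nu)$, at a cost of $\Ot(n^4L\nu+n^8\nu)$. The $O(\log n)$ Newton systems have size $O(n^4\nu)$ and cost $\Ot(n^{4\omega}\nu^\omega)$ to set up and solve. The rest of a pass consists of $\Ot(n)$ matrix operations of size $O(n^3\nu)$ and the construction and evaluation of $P$, which has degree $O(n\nu^2)$. Steps 2 and 4 cost no more than one pass. Thus every trial costs
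\begin{equation}\label{eq:trial}
\Ot\big(n^{4\omega+1}\nu^\omega+n^5L\nu\big)\,.
\end{equation}

Now let $\nu\ge\mu$. If the conclusions of proposition~\ref{prop:generic} hold, the trial can fail only through the choice of some $U$. By lemma~\ref{lem:chart} this has probability at most $2n\nu^3/|S_\nu|<1/64$. So the trial fails with probability at most $1/32$. Doubling $\nu$ multiplies the bound \eqref{eq:trial} by at most $8$, apart from logarithms. The expected total cost is therefore a convergent series, bounded by eq.~\eqref{eq:cost}.

Finally, $A$ has dimension $(4n+1)\mu$. By section~\ref{sec:tools}, evaluating $h(Z)$ and applying $\rho$ costs $\Ot(nL_h\mu)$.
\end{proof}

\section{Example of residue computation}\label{sec:example}

We illustrate the chain and the trace formula on the example of ref.~\cite[section~4]{LR}. Here $K=\mathbb{Q}(\chi)$ and
\[
f_1=z_1^2(z_2-1)\,,\qquad f_2=(1+\chi z_1)^2z_2^3\,,\qquad h=z_1-z_2\,.
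\]
At the origin $\id{f}=\id{z_1^2,z_2^3}$ and $\mu=6$. The ideal $\id{f,z_1^k,z_2^k}$ is $\m$ for $k=1$, is $\id{z_1^2,z_2^2}$ for $k=2$, and is $\id{f}$ for $k\ge4$. For generic constants the colengths along the chain are therefore
\[
(\ell_1,\ldots,\ell_9)=(1,2,4,4,6,6,6,6,6)\,.
\]
The loop ends at $j=9$, where $k_9=16\ge12$. The second pole of the form, at $(-1/\chi,1)$, plays no role.

To keep the formulas short we replace the last random system by $u=(f_1,f_2-f_1)$, for which $\det\Lambda=1$. Its curve $f_1=f_2=x$ is a cusp. With $Q=U^6+x$ it is described by
\[
z_1=U^3(1-z_2)^{-1/2}\,,\qquad z_2=-U^2(1+\chi z_1)^{-2/3}\,.
\]
Here $\Cb=K[[U]]$, $C=K+U^2K[[U]]$ and $\theta=\frac16U\,\mathrm{d}/\mathrm{d}U$. Iterating these equations gives
\begin{align*}
z_1&=U^3-\tfrac12U^5+\tfrac38U^7+\tfrac{\chi}{3}U^8+O(U^9)\,,\\
z_2&=-U^2+\tfrac{2\chi}{3}U^5-\tfrac{\chi}{3}U^7+O(U^8)\,,\\
J&=-6U^7\Big(1+\tfrac12U^2+\tfrac{2\chi}{3}U^3-\tfrac18U^4-\tfrac{2\chi}{3}U^5+O(U^6)\Big)\,.
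\end{align*}
The system is admissible, since $x^8/J\in U^2K[[U]]$. Dividing, we find
\begin{multline*}
\frac hJ=-\frac{1}{6U^5}\Big(1+U-\tfrac12U^2-\big(1+\tfrac{4\chi}{3}\big)U^3\\
+\big(\tfrac38-\tfrac{2\chi}{3}\big)U^4+(1+2\chi)U^5+O(U^6)\Big)\,.
\end{multline*}
The trace of $U^k$ is $6U^k$ if $6$ divides $k$, and zero otherwise. Hence $\Res_f(h)=-1-2\chi$, which is the value found in ref.~\cite{LR}.

\section{Applications}\label{sec:applications}

Each pole is treated on its own. Suppose that a list of isolated poles with coordinates in $K$ is given, and that their multiplicities add up to $D$. Then all their residues are obtained at the cost \eqref{eq:cost} with $\mu$ replaced by $D$, where $L$ now covers both $f$ and $h$. No partition of unity is needed, and the ideal may have components of positive dimension elsewhere. This covers the poles at infinity in the global residue theorem, each in its own affine patch.

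The quadrature rule also decides membership in the local ideal. For $r\in K^n$,
\[
\Res_f\Big(h\prod_{i=1}^n(1-r_iz_i)^{-1}\Big)=\sum_\alpha\Res_f(hz^\alpha)\,r^\alpha\,.
\]
The right-hand side is a polynomial in $r$ of degree less than $\mu$. By local duality it vanishes identically if and only if $h\in\id{f}R$. Evaluating it at a random $r\in\{1,\ldots,2\mu\}^n$ gives a test with one-sided error at most $1/2$, at a cost of $\Ot(n(L_h+n)\mu)$.

\section{Performance}\label{sec:performance}

Suppose that the multiplication matrices of the local algebra are already known. Running the program for $h$ on them costs one $\mu\times\mu$ matrix product per multiplication. Theorem~\ref{thm:main} reduces this to $\Ot(n\mu)$. The next proposition indicates that the exponent of $\mu$ cannot be reduced further.

\begin{proposition}\label{prop:lower}
Suppose that residues at poles of multiplicity $\mu$ can be computed in $(n+L+L_h)^{O(1)}\mu^{1-\epsilon}$ operations, for some $\epsilon>0$. Then the satisfying assignments of a formula in conjunctive normal form, with $N$ variables and $d$ occurrences of literals, can be counted in $(N+d)^{O(1)}2^{(1-\epsilon)N}$ operations in $K$.
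\end{proposition}
\begin{proof}
Use the variables $z_0,\ldots,z_N$. For a literal $l$, put $\bar l=z_0-z_i$ if $l$ is the $i$th variable, and $\bar l=z_i$ if it is its negation. Let
\[
\Phi=\prod_{\text{clauses }\Gamma}\Big(z_0^{|\Gamma|}-\prod_{l\in\Gamma}\bar l\Big)\,.
\]
The curve of the system $u=(z_0,z_1^2-z_0z_1,\ldots,z_N^2-z_0z_N)$ is the union of the $2^N$ lines $z_i=s_iz_0$ with $s\in\{0,1\}^N$. On such a line, $\Phi$ equals $x^d$ if $s$ satisfies the formula and $0$ otherwise. By theorem~\ref{thm:trace}, the number of satisfying assignments is the residue of $h=J\Phi$ with respect to $(z_0^{d+1},u_2,\ldots,u_{N+1})$, where $J=\prod_{i\ge1}(2z_i-z_0)$. This system has multiplicity $(d+1)2^N$, and the programs have length $O(N+d)$.
\end{proof}

Such an algorithm would contradict the strong exponential time hypothesis \cite{IP}, read as a statement about operations in $K$. The denominators in the proof do not depend on the clauses, so the conclusion also holds if they may be preprocessed free of charge. The proposition does not show that the term $\mu^\omega$ is necessary.

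Our bounds count operations in $K$, and do not control the size of the coefficients. The powers of $n$ are large and have not been optimized. We have not implemented the algorithm, and make no claim about running times on small examples. For $n\le2$, direct computation with truncated power series is also available, and we do not claim that our preparation step improves on it.

\section{Conclusions}\label{sec:conclusions}

We have shown that the residue at an arbitrary isolated pole can be computed in $n^{O(1)}\Ot(\mu^\omega+L\mu)$ operations, without Gr\"obner bases and without reference to the other zeros of the denominators. The result is a quadrature rule in an algebra of dimension $(4n+1)\mu$, which can be reused for any numerator. The method works because a generic curve through the pole differs from its normalization only up to order $O(n)$ in the parameter $x$, however large $\mu$ may be. It remains open whether the term $\mu^\omega$ can be replaced by $\mu^2$ or less.

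\appendix
\section{Genericity of the chain}\label{app:generic}

In this appendix we prove proposition~\ref{prop:generic}. We first treat the constants of eq.~\eqref{eq:chain} as a finite list $\lambda$ of indeterminates, working over $F=K(\lambda)$, and then specialize them. A star denotes specialization at a point $\lambda^*$ with coordinates in $K$.

\begin{lemma}\label{lem:special}
Let $p_1,\ldots,p_n,q\in K[\lambda][[z]]$, where the coefficients of the $p_i$ have degree at most $d$ in $\lambda$. Let $\ell$ be the colength of $\id{p}$ in $F[[z]]$.
\begin{enumerate}
\item[(a)] For every $\lambda^*$, the colength of $\id{p^*}$ is at least $\ell$.
\item[(b)] Suppose that $\ell$ is finite and $q\in\id{p}$. There is a non-zero $\Delta\in K[\lambda]$ of degree at most $d(\ell+1)^n$ such that, whenever $\Delta(\lambda^*)\ne0$, the ideal $\id{p^*}$ has colength $\ell$ and contains $q^*$.
\end{enumerate}
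\end{lemma}
\begin{proof}
If $\mathfrak a+\m^{s+1}$ has colength at most $s$, two successive ideals $\mathfrak a+\m^i$ with $i\le s+1$ coincide. Then $\m^s\subseteq\mathfrak a$ by Nakayama's lemma, and $\mathfrak a=\mathfrak a+\m^{s+1}$. The colength of $\id{p}+\m^{s+1}$ is the dimension of the cokernel of the matrix whose columns are the $z^\alpha p_i$ modulo $\m^{s+1}$. This matrix has at most $(s+1)^n$ rows, and its rank cannot rise under specialization.

For (a), we may assume that the colength of $\id{p^*}$ is finite, and take $s$ equal to it. For (b), take $s=\ell$ and let $\Delta$ be a non-zero minor of maximal size. The rank is then preserved at $\lambda^*$. Appending the column $q$ does not raise the rank over $F$, so it does not raise it at $\lambda^*$.
\end{proof}

Each $u^{(j)}$ specializes to $f$, and $u^{(1)}$ specializes to $z$. By part (a), $\ell_j\le\mu$ and $\ell_1=1$ over $F$.

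\begin{lemma}\label{lem:generic}
Properties {\rm(ii)} and {\rm(iii)} hold over $F$ for every $j$.
\end{lemma}
\begin{proof}
Renumber $u_j,\ldots,u_{j+n}$ as $u_1,\ldots,u_{n+1}$, and the exponents likewise, so that $k_i\le2k_1$ for $i\le n+1$. Fix a minimal prime of $C=F[[z]]/\id{u_2,\ldots,u_n}$. The normalization of the corresponding branch is $F'[[t]]$, with $F'$ finite over $F$. Let $\varphi\in(tF'[[t]])^n$ be the image of $z$. We write $v$ for the order in $t$, and $v(g)=v(g(\varphi))$ for a series $g$ in $z$. Put $X=u_1(\varphi)$ and $e=v(X)$, so that $1\le e<\infty$.

The series $u_i$ is a combination, with indeterminate coefficients, of $f_1,\ldots,f_n$ and $z_1^{k_i},\ldots,z_n^{k_i}$. Let $g_i$ be one of these with the least order. Then $v(g_1)\le e$, and $k_i\le2k_1$ gives
\begin{equation}\label{eq:gi}
v(g_i)\le2v(g_1)\le2e\,.
\end{equation}
Let $\partial_i$ be the derivation of $F$ with respect to the coefficient of $g_i$ in $u_i$. It extends uniquely to $F'$, and we let it act on the coefficients of series in $t$. It does not lower $v$.

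Differentiate the identities $u(\varphi)=(X,0,\ldots,0)$. With $\mathbf e_i$ the unit vectors and a dot for $\mathrm{d}/\mathrm{d}t$, we get
\begin{align}
\nabla u(\varphi)\,t\dot\varphi&=t\dot X\,\mathbf e_1\,,\label{eq:d1}\\
\nabla u(\varphi)\,\partial_i\varphi&=(\partial_iX)\,\mathbf e_1-g_i(\varphi)\,\mathbf e_i\qquad(2\le i\le n)\,,\label{eq:d2}\\
\nabla u(\varphi)\,\partial_{n+1}\varphi&=(\partial_{n+1}X)\,\mathbf e_1\,.\label{eq:d3}
\end{align}
The right-hand sides of eqs.~\eqref{eq:d1} and \eqref{eq:d2} are the columns of a triangular matrix. In characteristic zero $v(t\dot X)=e$. Taking determinants and using eq.~\eqref{eq:gi},
\begin{equation}\label{eq:vJ}
v(J)\le e+\sum_{i=2}^nv(g_i)\le(2n-1)e\,.
\end{equation}

In particular $\nabla u(\varphi)$ is invertible over $F'((t))$. Comparing eqs.~\eqref{eq:d1} and \eqref{eq:d3} gives $\partial_{n+1}\varphi=\xi\,t\dot\varphi$, where $\xi=\partial_{n+1}X/(t\dot X)\in F'[[t]]$. For $Y=u_{n+1}(\varphi)$ it follows that
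\[
\partial_{n+1}Y=g_{n+1}(\varphi)+\xi\,t\dot Y\,.
\]
Hence
\begin{equation}\label{eq:vY}
v(u_{n+1})\le v(g_{n+1})\le2e\,.
\end{equation}

These bounds hold on every branch. The ring $C$ is Cohen--Macaulay, so eq.~\eqref{eq:vJ} shows that $J$ is not a zero divisor, and lemma~\ref{lem:conductor} applies. Eqs.~\eqref{eq:vJ} and \eqref{eq:vY} now say that $x^{2n-1}\in J\Cb$ and $x^2\in u_{n+1}\Cb$. Also $x^{2n-1}\Cb\subseteq J\Cb\subseteq C$. Multiplying, we obtain $x^{4n-2}\in JC$ and $x^{2n+1}\in u_{n+1}C$. Both exponents are at most $a$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:generic}]
For each $j\le2n\nu$, apply lemma~\ref{lem:special}(b) three times: to $p=u^{(j)}$ with $q=0$; to $p=u^{(j+1)}$ with $q=u_j^a$; and to $p=(\det\nabla u^{(j)},u_{j+1},\ldots,u_{j+n-1})$ with $q=u_j^a$. The memberships hold over $F$ by lemma~\ref{lem:generic}. The first two ideals have colength at most $\mu$. The third contains $\id{u_j^a,u_{j+1},\ldots,u_{j+n-1}}$, so its colength is at most $a\mu$. In all three cases $d\le n$.

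The product of the resulting polynomials $\Delta$ has degree at most $6n^2\nu(a\nu+1)^n$. By the Schwartz--Zippel lemma, it vanishes at a random point with coordinates in $S_\nu$ with probability at most $6n^2\nu/(4n\nu+1)^4<1/64$. At any other point all the assertions hold.
\end{proof}

\end{document}
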